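# A sharp threshold for the Born-Oppenheimer approximation under collective strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accepted criterion for using the Born-Oppenheimer approximation on polaritonic potential energy surfaces was derived for one molecule and tested for two. We show that for $N$ molecules a second parameter decides the question: the mean number $\Lambda$ of molecules whose vertical transition lies below the lower polariton. For general molecular surfaces we prove, with explicit error bounds, that the exact lower polariton is spread over the adiabatic surfaces according to a binomial law of mean $\Lambda$. For harmonic molecules with absorption width $\sigma$, this gives a sharp threshold at the Rabi splitting $\Omega_R\simeq2\sigma\sqrt{2\ln N}$. Above it, the approximation reproduces the lower polariton. In the transition region its fidelity is $e^{-2\Lambda}$, and it underestimates the absorption line by the factor $e^{-2\Lambda}I_0(2\Lambda)$. Below it, and hence at every fixed Rabi splitting as $N\to\infty$, each adiabatic surface becomes orthogonal to all low-energy states. Finally, we construct a modified surface on which the single-molecule criterion remains sufficient as $N\to\infty$.

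## I. Introduction

When $N$ molecules share a confined light mode, their electronic excitations and the photon combine into $N-1$ dark states and two polaritons, separated by the Rabi splitting $\Omega_R$. The usual description of nuclear motion in this situation goes back to Galego, Garcia-Vidal and Feist [1]. They diagonalized the electronic and photonic Hamiltonian at fixed nuclear positions and applied the Born-Oppenheimer approximation (BOA) to the resulting potential energy surfaces (PES). These surfaces underlie much of the theory and simulation of polaritonic chemistry [2,3].

For one molecule, Ref. [1] found that the BOA holds once $\Omega_R$ exceeds a scale set by the vibrational frequency and displacement. For two molecules it found numerically that a larger splitting is needed, and concluded that experimental splittings often suffice. Later work identified further obstacles: light-induced conical intersections [4], collective conical intersections among dark states [2,5], and symmetry breaking of the lowest surface [6]. Trajectory methods have been benchmarked for a few molecules [7]. Large ensembles have been treated in a vibronic basis [8–10], or with frozen nuclei and random transition energies [11–13]. To our knowledge, the Rabi splitting that the BOA requires has not been determined as a function of $N$, although microcavity experiments involve $N\gtrsim10^5$.

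Here we determine it. The mechanism is that zero-point motion occasionally carries the transition energy of one molecule below the lower polariton. That molecule couples to the polariton only through the single-molecule coupling, so the avoided crossing is narrow and the system passes through it diabatically. Such events are known in surface hopping as trivial crossings [14]. We show that their statistics fix the accuracy of the BOA.

In Sec. II, we compare the exact lower polariton with the adiabatic states for general molecular surfaces. In Sec. III, we specialize to the displaced-oscillator model from which the criterion of Ref. [1] was derived, allowing any finite number of modes. We obtain the threshold, the absorption line near it, and the failure of all surfaces below it. In Sec. IV, we modify the lowest surface so that it remains accurate for large $N$. The proofs are in the appendices.

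As in the analytical model of Ref. [1], we use one lossless mode, the single-excitation subspace, and two electronic states with a constant transition dipole and no intrinsic nonadiabatic coupling. We set $\hbar=1$.

## II. General molecules

### A. Method

Each molecule has mass-weighted nuclear coordinates $R$ and surfaces $V_g(R)$ and $V_e(R)$. With $\omega_c$ the photon energy, we write

$$h=-\tfrac12\nabla^2+V_g,\qquad \epsilon(R)=V_e-V_g-\omega_c,\qquad h_e=h+\epsilon .$$

We choose the energy zero so that the positive normalized ground state $\chi$ satisfies $h\chi=0$, and denote the gap above it by $\omega>0$. We assume that $h_e$ has a bound ground state, with energy $e_0$. We also assume that under the density $\chi^2$ the vertical energy $\epsilon$ has a continuous distribution with finite variance $\sigma^2$.

Let $|c\rangle$ be the one-photon state, $|j\rangle$ the state with molecule $j$ excited, and $|B\rangle=N^{-1/2}\sum_j|j\rangle$. With $\epsilon_j=\epsilon(R_j)$ and $G=g\sqrt N=\Omega_R/2>0$, the Hamiltonian is

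$$H=K+\mathcal H,\qquad K=\sum_jh_j,\qquad \mathcal H=\sum_j\epsilon_j|j\rangle\langle j|+G\big(|B\rangle\langle c|+|c\rangle\langle B|\big).\tag{1}$$

The eigenvalues $E_k$ and normalized eigenvectors $u_k$ of the arrowhead matrix $\mathcal H$ satisfy

$$E_k+g^2\sum_j\frac1{\epsilon_j-E_k}=0,\qquad u_k\propto|c\rangle-g\sum_j\frac{|j\rangle}{\epsilon_j-E_k}.\tag{2}$$

We choose $\langle c|u_k\rangle>0$. The eigenvalues interlace with the ordered vertical energies [12]:

$$E_0<\epsilon_{(1)}<E_1<\dots<\epsilon_{(N)}<E_N.\tag{3}$$

In the BOA, the nuclei on surface $k$ move under $K+E_k$. Surface $0$ is the "lower polariton PES", and surfaces $1,\dots,N-1$ are the "dark-state PES". We write $P_k=|u_k\rangle\langle u_k|$ for the projector onto surface $k$, applied at each nuclear configuration.

The symbols $\mathbb E$, $\Pr$ and $\operatorname{Var}$ refer to the density $X^2$ of the nuclear ground state $X=\prod_j\chi(R_j)$, under which the $\epsilon_j$ are independent. We measure the distance between two states by the sine $d$ of the angle between them. This is the trace distance, and the fidelity is $1-d^2$.

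### B. Lower polariton

We first locate the exact lower polariton, that is, the ground state $\Psi$ of $H$, with energy $E_{LP}$. Let $r(E)=(h_e-E)^{-1}$, and let $E_*<e_0$ be the unique solution of

$$E_*=-G^2\langle\chi|r(E_*)|\chi\rangle .$$

With $f=r(E_*)\chi/\chi$, define

$$\Phi=X\Big(|c\rangle-g\sum_jf(R_j)|j\rangle\Big).\tag{4}$$

This is the large-$N$ form known from Refs. [9,10]. To bound its error we introduce four constants that do not depend on $N$ at fixed $G$:

$$\Delta=e_0-E_*,\qquad Z=\|\Phi\|^{-2},\qquad s=\sigma G^2/\Delta^2,\qquad\gamma=\min\{\Delta/2,\,Z\omega/4\}.$$

We show in Appendix A that if

$$N\ge\max\{8G^2/(\Delta\omega),\ 6s^2/\gamma^2\},\tag{5}$$

then $\Psi$ is unique and

$$|E_{LP}-E_*|\le\frac s{\sqrt N},\qquad d(\Psi,\Phi)\le\frac s{\gamma\sqrt N}.\tag{6}$$

Next we define the polariton energy $E_a$ for frozen nuclei. For any width $w>0$, let $E_a$ solve

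$$E_a=-G^2\,\mathbb E\,t(\epsilon),\qquad t(\epsilon)=\frac{\mathbf 1[\epsilon>E_a+w]}{\epsilon-E_a}.\tag{7}$$

A solution exists by continuity. Let $n$ be the number of molecules with $\epsilon_j<E_a$, which depends on the nuclear configuration, and set

$$p=\Pr(\epsilon<E_a),\qquad\Lambda=Np,\qquad q=\Pr(|\epsilon-E_a|\le w).$$

Two error terms appear:

$$\eta=G\,\|r(E_*)\chi-t(\epsilon)\chi\|+\frac s{\gamma\sqrt N},\qquad\delta^2=Nq+\frac{G^4\operatorname{Var}t+G^2\Lambda}{Nw^2}.\tag{8}$$

The first part of $\eta$ is the error made by freezing the nuclei of one molecule. The quantity $\delta$ accounts for molecules that are nearly resonant with the polariton and for fluctuations of its energy.

**Result 1.** *Under condition (5), the exact lower polariton and its weights $W_k=\|P_k\Psi\|^2$ satisfy*

$$\|(1-P_n)\Psi\|\le\eta+\delta,\qquad\frac12\sum_{k=0}^N\Big|W_k-\binom Nkp^k(1-p)^{N-k}\Big|\le\eta+\delta^2+p.\tag{9}$$

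When these errors are small, the polariton occupies surface $n$, whose index changes with the nuclear configuration. Its weight on the nominal lower polariton PES is $(1-p)^N\approx e^{-\Lambda}$. No wave function confined to surface $k$ can have fidelity above $W_k$. A small single-molecule error is therefore not enough for the BOA: one also needs $\Lambda\ll1$.

## III. Harmonic molecules

### A. Threshold

We now take $V_g=\frac12\sum_\alpha\omega_\alpha^2x_\alpha^2+\text{const}$ and $\epsilon=\sum_\alpha\kappa_\alpha x_\alpha$, which corresponds to zero detuning from the vertical transition. Then $\omega=\min_\alpha\omega_\alpha$, and $\epsilon$ is Gaussian with variance $\sigma^2=\sum_\alpha\kappa_\alpha^2/(2\omega_\alpha)$. This is also the variance of the bare absorption band. The reorganization energy is $\lambda_r=-e_0=\sum_\alpha\kappa_\alpha^2/(2\omega_\alpha^2)$.

Throughout this section the molecule is fixed and $N\to\infty$. The splitting $\Omega_R$ may depend on $N$ in any way that keeps $g$ bounded. The control parameter is

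$$\Lambda_N=\sqrt{\frac2{\pi e}}\ \frac{N\sigma}{\Omega_R}\,\exp\Big(-\frac{\Omega_R^2}{8\sigma^2}\Big),\tag{10}$$

which is the asymptotic value of $\Lambda$ near the threshold. Let $\Psi_{BO}=u_0\chi_{BO}$, where $\chi_{BO}$ is the ground state of $K+E_0$, with energy $E_{BO}$.

**Result 2.** *If $\Lambda_N\to\Lambda_\infty\in[0,\infty)$, then $E_{BO}-E_{LP}\to0$ and*

$$W_k\to e^{-\Lambda_\infty}\frac{\Lambda_\infty^k}{k!},\qquad|\langle\Psi_{BO}|\Psi\rangle|^2\to e^{-2\Lambda_\infty}.\tag{11}$$

Result 4 below shows that the fidelity tends to zero when $\Lambda_N\to\infty$. By passing to subsequences, it follows that *the fidelity of the BOA tends to one if and only if $\Lambda_N\to0$*. The condition $\Lambda_N=1$ places the threshold at

$$\Omega_c^2=8\sigma^2\Big[\ln N-\tfrac12\ln(4\pi e\ln N)+o(1)\Big].\tag{12}$$

The transition has relative width of order $1/\ln N$. Within it the BOA energy is still correct, so a test based on energies alone would miss the failure.

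For $N=10^2$, $10^5$ and $10^{10}$, Eq. (10) gives $\Lambda_N=1$ at $\Omega_R/\sigma\approx4.4$, $8.3$ and $12.6$. As an illustration, a $180$ meV mode with Huang-Rhys factor one has $\sigma=180$ meV. For $N=10^5$ the threshold is then about $1.5$ eV, and a splitting of $1$ eV gives $\Lambda_N\approx180$. These numbers are evaluations of the asymptotic formula and carry no error bound at finite $N$.

### B. Absorption

Reference [1] tested the BOA through the absorption spectrum, and we can do the same. We measure energies from $-G$ and omit the smooth frequency prefactor. The exact spectrum $\nu$ is then the spectral measure of $H+G$ in the state $X|B\rangle$. The BOA spectrum $\nu_{BO}$ is the sum over $k$ of the spectral measures of $K+E_k+G$ in the states $b_kX$, where $b_k=\langle u_k|B\rangle$.

**Result 3.** *Let $\Lambda_N\to\Lambda_\infty\in[0,\infty)$, and let $\varphi$ be a continuous line-shape function vanishing at infinity, such as a Lorentzian. Then*

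$$\int\varphi\,d\nu\to\tfrac12\varphi(0),\qquad\int\varphi\,d\nu_{BO}\to\tfrac12\,e^{-2\Lambda_\infty}I_0(2\Lambda_\infty)\,\varphi(0),\tag{13}$$

*where $I_0$ is the modified Bessel function. No other choice of the phases of the $u_k$ increases the limiting BOA weight in a bounded energy window.*

The exact line passes through the threshold unchanged. The BOA line keeps only $31\%$ of its strength at $\Lambda_\infty=1$, and a fraction close to $(4\pi\Lambda_\infty)^{-1/2}$ for large $\Lambda_\infty$. The missing intensity moves to high energies, because the BOA must reproduce the abrupt changes of $n$ with highly excited vibrational states.

### C. Large ensembles and dark states

Below the threshold, the failure is not limited to one state or one surface.

**Result 4.** *Fix $C>0$, and let $M_k$ be the supremum of $\|P_k\psi\|$ over normalized states with vibrational energy $\langle\psi|K|\psi\rangle\le C$.*

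*(a) If $\Lambda_N\to\infty$, then $\max_{0\le k\le N}M_k\to0$.*

*(b) If $\Lambda_N\to0$, then $\max_{1\le k\le N-1}M_k\to0$.*

This covers all low-energy states. Indeed, $h/2+\epsilon\ge-2\lambda_r$, and the trial state $X(|c\rangle-|B\rangle)$ has energy $-G$. Hence

$$H\ge K/2-2\lambda_r-G,\qquad E_{LP}\le-G,\tag{14}$$

so every state within a fixed energy of $E_{LP}$ has bounded vibrational energy.

Part (a) applies to any fixed Rabi splitting. The BOA energy then diverges downward, since

$$E_{BO}\le\mathbb E\,\epsilon_{(1)}=-\sigma\sqrt{2\ln N}\,[1+o(1)],$$

whereas $E_{LP}\ge-G-\lambda_r$. Adding the diagonal Born-Huang correction does not help. It amounts to minimizing $\langle H\rangle$ over states confined to one surface. By (a) such states have $\langle K\rangle\to\infty$, so by Eq. (14) their energy diverges upward.

Part (b) concerns splittings large enough for the lower polariton PES to be valid. Even there, no individual dark-state PES supports a state of bounded vibrational energy. The single-surface picture of the dark state found for two molecules in Ref. [1] thus has no counterpart in large ensembles.

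## IV. A modified surface for large ensembles

Since the failure comes from rare crossings, it can be removed by suppressing them. We return to the general molecules of Sec. II, choose a floor $\epsilon_f$, and replace each $\epsilon_j$ in $\mathcal H$ by $\tilde\epsilon_j=\max\{\epsilon_j,\epsilon_f\}$. Let $\tilde\Psi_{BO}$ be the BOA ground state on the lowest surface of this modified matrix. We compare it with the ground state $\Psi$ of the *unmodified* Hamiltonian.

**Result 5.** *Fix $G$, and suppose that $\tilde E<\epsilon_f$ solves $\tilde E=-G^2\,\mathbb E\,\tilde t$, where $\tilde t=1/(\tilde\epsilon-\tilde E)$. Then*

$$\limsup_{N\to\infty}d(\tilde\Psi_{BO},\Psi)\le\tilde\eta=G\,\|r(E_*)\chi-\tilde t\chi\|.\tag{15}$$

*For harmonic molecules and $\epsilon_f=-G/2$, such a solution exists for large $G$, and $\tilde\eta=\|h\epsilon\chi\|/G^2+O(G^{-3})$.*

For one mode of mass $M$, frequency $\omega_{vib}$ and displacement $\Delta R$, the leading term is

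$$\tilde\eta\simeq\frac{4\sigma\omega_{vib}}{\Omega_R^2}=4\sqrt{\frac{M\omega_{vib}}2}\ \frac{\Delta R\,\omega_{vib}^2}{\Omega_R^2}.\tag{16}$$

This is the combination identified in Ref. [1], made dimensionless by the zero-point momentum. At fixed Rabi splitting, the fidelity on the ordinary surface thus tends to zero, while on the modified surface it is asymptotically at least $1-\tilde\eta^2$.

## V. Conclusions & Outlook

We have shown that the BOA under collective strong coupling requires the mean number of molecules below the lower polariton to be small, in addition to the single-molecule condition. For harmonic molecules this gives the sharp threshold (12), with exact scaling functions for the fidelity and the absorption line. Below the threshold no adiabatic surface supports low-energy states. The polariton itself is unaffected, and it can be described on the modified surface of Sec. IV. Methods that retain the couplings between surfaces are not subject to this failure.

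The logarithm in Eq. (12) reflects the Gaussian tail of the vertical energy. For anharmonic molecules, Result 1 shows that the actual tail must be used. We have not treated losses, several cavity modes, thermal vibrations, or counter-rotating terms. Thermal motion widens the distribution of vertical energies, so we expect it to raise the threshold.

## Appendix A: Exact lower polariton and adiabatic weights

*Proof of Eq. (6).* The function $E+G^2\langle\chi|r(E)|\chi\rangle$ increases from $-\infty$ to $+\infty$ on $(-\infty,e_0)$, so $E_*$ exists and is unique.

Since $h_e\chi=\epsilon\chi$, the variance of $h_e$ in $\chi$ is $\sigma^2$. The function $x\mapsto1/(x-E)$ has Lipschitz constant $(e_0-E)^{-2}$ on the spectrum of $h_e$. The variance $v(E)$ of $r(E)$ in $\chi$ therefore obeys $v(E)\le\sigma^2/(e_0-E)^4$.

The molecular components of $(H-E_*)\Phi$ vanish, and its photon component is $-g^2X\sum_j[f(R_j)-\mathbb Ef]$. As $\operatorname{Var}f=v(E_*)$,

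$$\|(H-E_*)\Phi\|\le s/\sqrt N<\gamma.\tag{A1}$$

We now show that $H$ has at most one state below $E=E_*+\gamma$. Write $r=r(E)$ and $\bar r=\langle\chi|r|\chi\rangle$. Completing the square in the molecular components, and using $K+\epsilon_j\ge h_{e,j}$, gives

$$\langle\psi|H-E|\psi\rangle\ge\Big\langle\psi_c\Big|\sum_j(h_j-g^2r_j)-E\Big|\psi_c\Big\rangle,\tag{A2}$$

where $\psi_c$ is the photon component of $\psi$.

Let $a_0\le a_1$ be the two lowest min-max values of $h-g^2r$. By Eq. (5), $g^2\|r\|\le2g^2/\Delta\le\omega/4$, so $a_1\ge3\omega/4$. Clearly $a_0<0$. Splitting a unit vector into its part along $\chi$ and an orthogonal part of norm $z$, we find

$$a_0+g^2\bar r\ge\min_z\Big[\tfrac34\omega z^2-2g^2\sqrt{v(E)}\,z\Big]=-\frac{4g^4v(E)}{3\omega}.$$

Since $G^4v(E)\le16s^2$ and $N\ge96s^2/\omega^2$, this gives $Na_0\ge-G^2\bar r-\omega/4$. The resolvent identity and $r\le2r(E_*)$ give

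$$E+G^2\bar r\le\gamma+2\gamma(Z^{-1}-1)\le\omega/2 .$$

On the orthogonal complement of its product ground state, the operator in Eq. (A2) is therefore at least $a_1+Na_0-E\ge0$.

Thus $H$ has at most one state below $E_*+\gamma$. Equation (A1) and $\|\Phi\|\ge1$ show that there is one, within $s/\sqrt N$ of $E_*$. They also show that the component of $\Phi/\|\Phi\|$ orthogonal to it has norm at most $s/(\gamma\sqrt N)$. ∎

*Proof of Result 1.* Let $t_j=t(\epsilon_j)$, and define

$$y=|c\rangle-g\sum_jt_j|j\rangle,\qquad Y=Xy/\|Xy\|.$$

We have $\|\Phi-Xy\|=G\|r(E_*)\chi-t\chi\|$. With Eq. (6), this gives $d(\Psi,Y)\le\eta$.

Let $\mathcal A$ be the event that no $\epsilon_j$ lies within $w$ of $E_a$. On $\mathcal A$, Eq. (7) gives

$$\|(\mathcal H-E_a)y\|^2=F^2+g^2n,\qquad F=g^2\sum_j(t_j-\mathbb Et).$$

By Eq. (3), every eigenvalue other than $E_n$ is then at least $w$ away from $E_a$. Hence on $\mathcal A$

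$$\|(1-P_n)y\|^2\le(F^2+g^2n)/w^2 .$$

The mean of the right-hand side is the second term of $\delta^2$.

The nuclear density of $Y$ is proportional to $X^2(1+g^2\sum_jt_j^2)$. It is a mixture of two cases. Either all $N$ molecules are distributed as in $X$, or one has $\epsilon_j>E_a+w$ and the other $N-1$ are distributed as in $X$. In the state $Y$, the event $\mathcal A$ therefore fails with probability at most $Nq$. Likewise, the law of $n$ is within total variation distance $p$ of the binomial law.

It follows that $\|(1-P_n)Y\|^2\le\delta^2$, which gives the first inequality of Eq. (9). In a joint measurement of the nuclear positions and the surface index in $Y$, the index differs from $n$ with probability at most $\delta^2$. Replacing $Y$ by $\Psi$ changes the outcome distribution by at most $\eta$ in total variation. This gives the second inequality. ∎

## Appendix B: Estimates for harmonic molecules

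In Appendices B–D we set $\sigma=1$ and write $\rho$ for the standard normal density. "With high probability" means with probability tending to one. We define $L=(|c\rangle-|B\rangle)/\sqrt2$ and $U=(|c\rangle+|B\rangle)/\sqrt2$.

We use two standard facts. The first is the Gaussian logarithmic Sobolev inequality [15]. In its dual form, it states that for a function $V$ of the nuclear coordinates

$$K-V\ge-\frac\omega2\ln\mathbb E\,e^{2V/\omega}.\tag{B1}$$

The second is Gaussian concentration [16]: a 1-Lipschitz function $V$ of independent standard normal variables satisfies

$$\mathbb E\,e^{\lambda(V-\mathbb EV)}\le e^{\lambda^2/2}\quad\text{for all real }\lambda.\tag{B2}$$

By Weyl's inequality, this applies to every $E_k$ as a function of the $\epsilon_j$.

The model also has a reflection symmetry. Reversing all nuclear coordinates and the sign of $|c\rangle$ preserves $K$ and sends $\mathcal H$ to $-\mathcal H$. It exchanges surface $k$ with surface $N-k$, and $L$ with $-U$.

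For the rest of this appendix, suppose that

$$G^2\ge\tfrac53\ln N.\tag{B3}$$

If $\Lambda_N$ is bounded, this holds for large $N$. We take $w=N^{-1/3}$, so that $1/w\le e^{G^2/5}$.

*Frozen nuclei.* Consider $t$ with $E_a$ replaced by any $E\in[-G-1,-G]$. The range $E+w<\epsilon\le E+1$ contributes at most $\rho(G-1)/w$ to $\mathbb Et$ and to $\mathbb Et^2$. The range $E+1<\epsilon<-G/2$ contributes at most $e^{-G^2/8}$. Both are exponentially small in $G^2$. For $\epsilon\ge-G/2$,

$$t=|E|^{-1}-\epsilon|E|^{-2}+\epsilon^2|E|^{-3}+O(|\epsilon|^3G^{-4}).$$

Therefore

$$\mathbb Et=|E|^{-1}+|E|^{-3}+O(G^{-4}),\qquad\mathbb E(t-|E|^{-1})^2=O(G^{-4}).\tag{B4}$$

So $E+G^2\mathbb Et$ changes sign on $[-G-1,-G]$, and we take $E_a$ to be a root there. It satisfies $E_a^2=G^2+1+O(1/G)$. The Gaussian tail formula $p\sim\rho(E_a)/|E_a|$ then gives $\Lambda/\Lambda_N\to1$.

For large $N$, both $\rho(G-w)$ and $G^2p$ are at most $e^{-0.49G^2}\le N^{-4/5}$. Hence $\delta^2=O(N^{-2/15})$. Equation (B4) also gives $\mathbb E\|y-\sqrt2L\|^2\to0$. The bound $\|(1-P_n)Y\|\le\delta$ from Appendix A now implies $\mathbb E\|(1-P_n)L\|^2\to0$.

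The convention $\langle c|u_n\rangle>0$ fixes the sign of $\langle u_n|L\rangle$. Let $n'$ be the number of molecules with $\epsilon_j>-E_a$. Using the reflection symmetry for the second statement, we obtain

$$\mathbb E\sum_k\big(\langle u_k|L\rangle-\mathbf 1_{n=k}\big)^2\to0,\qquad\mathbb E\sum_k\big(\langle u_k|U\rangle-\mathbf 1_{n'=N-k}\big)^2\to0.\tag{B5}$$

*Exact state.* As $E\to-\infty$, we have in norm

$$r(E)\chi=|E|^{-1}\chi-|E|^{-2}\epsilon\chi+|E|^{-3}(\epsilon^2+h\epsilon)\chi+O(|E|^{-4}).\tag{B6}$$

Thus $E_*^2=G^2+1+O(1/G)$ and $Gr(E_*)\chi\to\chi$. It follows that $Z\to\frac12$, $s\to1$ and $\gamma\to\omega/8$. Since $G=O(\sqrt N)$, condition (5) holds for large $N$. With a suitable phase of $\Psi$,

$$\eta\to0,\qquad\|\Psi-XL\|\to0,\qquad E_{LP}+G\to0.\tag{B7}$$

## Appendix C: Transition region

*Proof of Result 2.* The limit of $W_k$ follows from Eq. (9), Appendix B, and the Poisson limit of the binomial law.

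Set $V_k=E_k+G$. We claim that $V_0\to0$ in probability, and that if $\Lambda_\infty>0$ the same holds for each fixed $k$.

Fix $\vartheta>0$. The mean number of molecules below $E_a\pm\vartheta$ is $\Lambda e^{\pm G\vartheta+O(1)}$. With high probability, all $\epsilon_j$ therefore exceed $E_a-\vartheta$, and $\mathcal A$ holds. In that case the left-hand side of the secular equation (2), evaluated at $E_a-2\vartheta$, is at most $-2\vartheta+F+g^2n/\vartheta$. This is negative with high probability, so $E_0>E_a-2\vartheta$.

For the upper bound, $E_0\le\langle L|\mathcal H|L\rangle=-G+\sum_j\epsilon_j/(2N)$. If $\Lambda_\infty>0$, we also have $E_k<\epsilon_{(k+1)}<E_a+\vartheta$ with high probability. Since $E_a+G\to0$, the claim follows.

By Eq. (B2), these $V_k$ have bounded means and bounded exponential moments. Hence $\mathbb EV_k^2\to0$ and $\mathbb Ee^{-4V_k/\omega}\to1$. With $H_k=K+V_k$, Eq. (B1) applied to $V=-2V_k$ gives

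$$H_k\ge K/2-o(1),\qquad\|H_kX\|\to0.\tag{C1}$$

The ground-state energy of $H_0$ therefore tends to zero, and $\chi_{BO}\to X$ because $K$ has gap $\omega$. By Eqs. (B5) and (B7),

$$\langle\Psi_{BO}|\Psi\rangle=\Pr(n=0)+o(1)\to e^{-\Lambda_\infty}.\qquad∎$$

*Proof of Result 3.* We have $|B\rangle=(U-L)/\sqrt2$. The state $XL$ approaches $\Psi$. Since $\|(H-G)XU\|^2=\frac12$, the spectral weight of $XU$ escapes to $+\infty$. This gives the first limit in Eq. (13).

By Eq. (B5), we may replace $b_k$ by $(\mathbf 1_{n'=N-k}-\mathbf 1_{n=k})/\sqrt2$. Since $n$ and $n'$ have bounded means, it suffices to consider surfaces $k$ and $N-k$ with $k$ fixed. If $\Lambda_\infty=0$, only $k=0$ is needed.

Equations (B1) and (B2) and the reflection symmetry give

$$K+E_{N-k}+G\ge2G-1/\omega-o(1).$$

The upper surfaces therefore do not contribute.

For surface $k$, write $\mathbf 1_{n=k}X=\pi_kX+\phi_k$, with $\pi_k=\Pr(n=k)$ and $\phi_k\perp X$. By Eq. (C1), $\varphi(H_k)X-\varphi(0)X\to0$. It remains to show that the spectral weight of $\phi_k$ escapes to infinity. We use an argument of the kind familiar from noise sensitivity [17].

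By Mehler's formula,

$$\langle\phi_k|e^{-\tau K}|\phi_k\rangle=\Pr(n=k,\ n^\tau=k)-\pi_k^2 .$$

Here $n^\tau$ is the count for a second Gaussian configuration, in which mode $\alpha$ has correlation $e^{-\omega_\alpha\tau}$ with the first. The two vertical energies of a molecule have correlation $c\le e^{-\omega\tau}<1$. The mean number of molecules counted in both configurations is thus at most $Ne^{-G^2/(1+c)}$. This tends to zero, since $N=O(Ge^{G^2/2})$.

So $n$ and $n^\tau$ converge to independent Poisson variables, and the matrix element tends to zero for every $\tau>0$. For large $N$, Eq. (C1) and dominated convergence give

$$\langle\phi_k|(H_k+1)^{-1}|\phi_k\rangle\le2\int_0^\infty e^{-\tau}\langle\phi_k|e^{-\tau K}|\phi_k\rangle\,d\tau\to0 .$$

Surface $k$ therefore contributes $\frac12\pi_k^2\varphi(0)+o(1)$. The sum of the squared Poisson probabilities is $e^{-2\Lambda_\infty}I_0(2\Lambda_\infty)$.

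For other phases, we use that $e^{-\tau H_k}$ has a positive kernel. The weight of surface $k$ below a fixed energy $E$ is at most

$$e^{\tau E}\big\langle|b_k|X\big|e^{-\tau H_k}\big||b_k|X\big\rangle=\tfrac12e^{\tau E}\pi_k^2+o(1).$$

Letting $\tau\to0$ after $N\to\infty$ completes the proof. ∎

## Appendix D: Failure of individual surfaces

*Proof of Result 4.* Take any sequence of admissible indices $k$. By symmetry, we may assume $k\le N/2$. Passing to a subsequence, we may assume that $k$ either diverges or is constant.

*1. A sufficient condition.* For an interval $I$, define the weight of $u_k$ outside the molecules with energies in $I$:

$$Q=u_{kc}^2+\sum_{j:\,\epsilon_j\notin I}u_{kj}^2 .$$

We claim that $M_k\to0$ if there are deterministic intervals with $\Pr(\epsilon\in I)\to0$ and $\mathbb EQ\to0$.

If $0\le V\le1$ and $\mathbb EV\le\vartheta<1$, then $\mathbb E\vartheta^{-V}\le2$. Equation (B1) thus gives

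$$V\le\frac{2K/\omega+\ln2}{\ln(1/\vartheta)}.\tag{D1}$$

At each nuclear configuration, the Cauchy-Schwarz inequality gives

$$|\langle u_k|\psi\rangle|^2\le2\sum_j\mathbf 1[\epsilon_j\in I]\,|\psi_j|^2+2Q\,|\psi|^2 .$$

Integrating, and applying Eq. (D1) to each component, proves the claim.

*2. Diverging $k$.* This step holds for every $G>0$. Define $a\le0$ by $\Pr(\epsilon<a)=k/N$, and set

$$\ell=\frac1{N\rho(a)},\qquad m=k^{3/4},\qquad D=m^{1/4}\ell,\qquad I_i=[a-im\ell,\ a+im\ell]\quad(i=1,2).$$

The Gaussian tail bound gives $k\ell(1+|a|)=O(1)$, so $m\ell(1+|a|)\to0$. Thus $\rho/\rho(a)\to1$ uniformly on $I_2$. For large $N$, we have $\Pr(\epsilon\in I_2)\le5m/N\to0$.

The number of molecules below $a\pm m\ell$ has mean $k\pm m[1+o(1)]$ and variance $O(k)=o(m^2)$. So $\epsilon_{(k)}$ and $\epsilon_{(k+1)}$ lie in $I_1$ with high probability.

Divide $I_1$ into $O(m^{3/4})$ cells of length $D/2$. Each is empty with probability at most $\exp(-m^{1/4}/3)$. Hence the event

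$$\mathcal G=\{\epsilon_{(k+1)}\in I_1,\ \ \epsilon_{(k+1)}-\epsilon_{(k)}<D\}$$

has high probability.

Let $0\le\xi\le1$ equal one on $I_1$ and zero outside $I_2$, with $|\xi'|\le1/(m\ell)$. Define

$$\mathcal D=\sum_j\xi(\epsilon_j)\frac\partial{\partial\epsilon_j},\qquad\phi=\min\{\epsilon_{(k+1)}-E_k,\ D\}.$$

The function $\phi$ is Lipschitz, and $0\le\phi\le D$ by Eq. (3). The Hellmann-Feynman theorem gives $\partial E_k/\partial\epsilon_j=u_{kj}^2$. Therefore $|\mathcal D\phi|\le1$ almost everywhere. On $\mathcal G$, with $I=I_2$,

$$\mathcal D\phi=1-\sum_j\xi(\epsilon_j)u_{kj}^2\ge Q .$$

Gaussian integration by parts gives

$$\mathbb E\,\mathcal D\phi=\mathbb E\Big[\phi\sum_j\big(\epsilon_j\xi(\epsilon_j)-\xi'(\epsilon_j)\big)\Big].$$

The terms of the sum are independent and have mean zero. They vanish outside $I_2$ and are bounded by $2/(m\ell)$ for large $N$. By the Cauchy-Schwarz inequality,

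$$\mathbb EQ\le D\,\frac{2\sqrt{5m}}{m\ell}+2\Pr(\mathcal G^c)=2\sqrt5\,m^{-1/4}+2\Pr(\mathcal G^c)\to0 .$$

*3. Constant $k$.* Take $I=(-\infty,-\frac12\sqrt{\ln N})$. With high probability, at least $N/2$ molecules lie outside $I$, and

$$E_k<\epsilon_{(k+1)}<-\sqrt{1.9\ln N},\qquad\epsilon_{(N)}<2\sqrt{\ln N}.\tag{D2}$$

By Eq. (2), the components $u_{kj}$ with $\epsilon_j\notin I$ then differ from each other by a factor of at most six. All components with $\epsilon_j>E_k$ have the same sign, and there are exactly $k$ others. Since $\sum_ju_{kj}=\sqrt Nb_k$,

$$\sum_{\epsilon_j\notin I}|u_{kj}|\le\sqrt N|b_k|+\sqrt k,\qquad\sum_{\epsilon_j\notin I}u_{kj}^2\le\frac{12}N\Big(\sum_{\epsilon_j\notin I}|u_{kj}|\Big)^2 .$$

Using $u_{kc}^2+b_k^2=\langle u_k|L\rangle^2+\langle u_k|U\rangle^2$, we obtain with high probability

$$Q\le24\big(\langle u_k|L\rangle^2+\langle u_k|U\rangle^2+k/N\big).$$

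Since $Q\le1$, it remains to show that both overlaps vanish in mean square. Passing to a further subsequence, Eq. (B3) either always holds or always fails.

If it holds, Eq. (B5) bounds the two mean squares by $\Pr(n=k)+o(1)$ and $\Pr(n'=N-k)+o(1)$. These vanish in case (a) because $\Lambda\to\infty$. They vanish in case (b) because $\Lambda\to0$ and $1\le k\le N-1$.

If it fails, Eq. (D2) gives $|E_k\pm G|\ge0.08\sqrt{\ln N}$ with high probability. The conclusion then follows from

$$\mathbb E\|(\mathcal H+G)L\|^2=\mathbb E\|(\mathcal H-G)U\|^2=\tfrac12.\qquad∎$$

## Appendix E: Modified surface

*Proof of Result 5.* Let $\tilde E_0$ be the lowest eigenvalue of the modified matrix, and let $\zeta=\tilde t-\mathbb E\tilde t$, which is bounded. The secular function has slope at least one below $\min_j\tilde\epsilon_j$. Hence

$$|\tilde E_0-\tilde E|\le g^2\Big|\sum_j\zeta_j\Big|.\tag{E1}$$

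We bound this sum by the counting method of mean-field theory [18]. Let $\Pi_j$ project molecule $j$ onto $\chi$, and let $\bar\Pi_j=1-\Pi_j$, so that $\sum_j\bar\Pi_j\le K/\omega$. For normalized $\psi$,

$$\Big\|\sum_j\zeta_j\bar\Pi_j\psi\Big\|\le\|\zeta\|_\infty\sqrt{N\langle K\rangle/\omega}.$$

Since $\Pi_j\zeta_j\Pi_j=0$, for $i\ne j$ we have

$$|\langle\zeta_i\Pi_i\psi|\zeta_j\Pi_j\psi\rangle|\le\|\zeta\|_\infty^2\,\|\bar\Pi_i\psi\|\,\|\bar\Pi_j\psi\|.$$

Adding the diagonal terms and combining the two parts gives

$$\Big\|\sum_j\zeta_j\psi\Big\|\le2\|\zeta\|_\infty\sqrt{N(1+\langle K\rangle/\omega)}.$$

With Eq. (E1), it follows that $K+\tilde E_0-\tilde E\ge K/2-o(1)$, and that this operator has expectation $o(1)$ in $X$. For large $N$ it therefore has a unique ground state, which tends to $X$.

Equation (E1) also gives $\tilde E_0\to\tilde E$ in probability. Let $\tilde y=|c\rangle-g\sum_j\tilde t_j|j\rangle$. Because $\tilde\epsilon_j-\tilde E$ is bounded away from zero, the lowest eigenvector approaches $\tilde y/\|\tilde y\|$ by Eq. (2). The law of large numbers shows that $\|\tilde y\|$ converges to a constant. Thus $d(\tilde\Psi_{BO},X\tilde y)\to0$. Since $\|\Phi-X\tilde y\|=\tilde\eta$, Eq. (6) gives Eq. (15).

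For harmonic molecules with $\epsilon_f=-G/2$ and $E=-G+O(1)$, the vector $(\tilde\epsilon-E)^{-1}\chi$ has the expansion (B6) without the term $h\epsilon\chi$. That term is orthogonal to $\chi$. Hence a solution $\tilde E$ exists for large $G$, with $\tilde E-E_*=O(G^{-2})$. Subtracting the two expansions gives $\tilde\eta=\|h\epsilon\chi\|/G^2+O(G^{-3})$. ∎

## References

[1] J. Galego, F. J. Garcia-Vidal, and J. Feist, Phys. Rev. X **5**, 041022 (2015); arXiv:1506.03331.

[2] J. Feist, J. Galego, and F. J. Garcia-Vidal, ACS Photonics **5**, 205 (2018).

[3] H. L. Luk, J. Feist, J. J. Toppari, and G. Groenhof, J. Chem. Theory Comput. **13**, 4324 (2017).

[4] C. Fábri, G. J. Halász, L. S. Cederbaum, and Á. Vibók, "Born-Oppenheimer approximation in optical cavities: from success to breakdown," arXiv:2009.08304.

[5] O. Vendrell, Phys. Rev. Lett. **121**, 253001 (2018).

[6] L. S. Cederbaum, "Cooperative molecular structure in polaritonic and dark states," arXiv:2112.11498.

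[7] A. K. Kanakati, O. Vendrell, and G. Groenhof, "Benchmarking mixed quantum-classical dynamics for collective electronic strong coupling," arXiv:2603.05368.

[8] F. Herrera and F. C. Spano, Phys. Rev. Lett. **116**, 238301 (2016).

[9] M. A. Zeb, P. G. Kirton, and J. Keeling, "Exact states and spectra of vibrationally dressed polaritons," arXiv:1608.08929.

[10] J. B. Pérez-Sánchez, A. Koner, S. Raghavan-Chitra, and J. Yuen-Zhou, "CUT-E as a 1/N expansion for multiscale molecular polariton dynamics," arXiv:2410.14175.

[11] R. Houdré, R. P. Stanley, and M. Ilegems, Phys. Rev. A **53**, 2711 (1996).

[12] J. Dubail, T. Botzung, J. Schachenmayer, G. Pupillo, and D. Hagenmüller, "Large random arrowhead matrices: multifractality, semi-localization, and protected transport in disordered quantum spins coupled to a cavity," arXiv:2105.08444.

[13] T. Gera and K. L. Sebastian, "Effects of disorder on polaritonic and dark states in a cavity using the disordered Tavis-Cummings model," arXiv:2202.06643.

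[14] L. Wang and O. V. Prezhdo, J. Phys. Chem. Lett. **5**, 713 (2014).

[15] L. Gross, Am. J. Math. **97**, 1061 (1975).

[16] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Chap. 5.

[17] I. Benjamini, G. Kalai, and O. Schramm, Publ. Math. IHÉS **90**, 5 (1999).

[18] P. Pickl, Lett. Math. Phys. **97**, 151 (2011).
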